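\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[bottom=3cm, top=3cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,framed,changepage,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\sech}{sech}
\newenvironment{stmt}[1]{\begin{leftbar}\noindent\textbf{#1.}}{\end{leftbar}}

\title{\textbf{Stability of multi-solitary waves for the\\ one-dimensional Zakharov system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{adjustwidth}{80pt}{80pt}
{\small\textsc{Abstract.} We prove that multi-solitary waves of the one-dimensional Zakharov system with arbitrary distinct speeds are orbitally and asymptotically stable in the energy space, as soon as their pulsations, with one possible exception, exceed a threshold depending only on the speeds. No relation between the pulsations is required, and no spectral assumption is made. For two waves we also give an explicit sufficient condition.}
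\end{adjustwidth}

\bigskip

We consider the Zakharov system \cite{Z,Gib} on the line,
\begin{equation}\label{Z}
\partial_t u=i\partial_x^2u-inu,\qquad \partial_tn=-\partial_xv,\qquad \partial_tv=-\partial_x(n+|u|^2),
\end{equation}
which couples a complex Langmuir field $u$ to a real acoustic field $(n,v)$. We write $\uu=(u,n,v)$ and abbreviate \eqref{Z} as $\partial_t\uu=\mathcal Z(\uu)$. The system is globally well-posed in $\HH=H^1\times L^2\times L^2$, with persistence of regularity \cite{Bou,Gin}. It conserves
\[
M=\int|u|^2,\qquad P=\int\big(\Imm(\bar u\partial_xu)+nv\big),\qquad
E=\int\Big(|\partial_xu|^2+n|u|^2+\frac{n^2+v^2}{2}\Big).
\]
Let $Q=\sqrt2\sech$ and $\phi_\omega(y)=\sqrt\omega\,Q(\sqrt\omega\,y)$. For a pulsation $\omega>0$, a speed $c\in(-1,1)$ and $\sigma,\gamma\in\R$, set
\[
S[\omega,c,\sigma,\gamma](x)=\Big(\sqrt{1-c^2}\,\phi_\omega(y)e^{i(cy/2+\gamma)},\,-\phi_\omega^2(y),\,-c\phi_\omega^2(y)\Big),\qquad y=x-\sigma .
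\]
The solitary waves of \eqref{Z} are the solutions $S[\omega,c,\sigma+ct,\gamma+\nu t]$, where $\nu=\omega+c^2/4$. Each of them is orbitally stable \cite{Oh,Wu}. Rialland \cite{Ri} constructed solutions that converge as $t\to+\infty$ to any given sum of solitary waves with distinct speeds, and left their stability as an open problem.

For the subcritical gKdV equation, sums of solitons are stable and asymptotically stable in the energy space \cite{MMT1}. Less is known for equations of Schr\"odinger type, outside the integrable cubic case \cite{KT}. Martel, Merle and Tsai \cite{MMT2} proved orbital stability for nonlinearities that are flat at the origin, under the condition
\begin{equation}\label{MMT}
4|\omega_{k+1}-\omega_k|<(c_{k+1}-c_k)^2
\end{equation}
in dimension one. The dispersive approach \cite{Pe,RSS,CM} gives asymptotic stability, possibly in finite codimension, for localized perturbations and under flatness and spectral hypotheses. The nonlinearity of \eqref{Z} is quadratic. Moreover its speeds lie in $(-1,1)$, so \eqref{MMT} fails for every choice of speeds once two consecutive pulsations differ by $1$. Our result allows arbitrarily close speeds and arbitrarily different pulsations.

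\begin{stmt}{Theorem 1}
Let $K\geqslant1$ and $-1<c_1^0<\dots<c_K^0<1$. There exists $\omega_*>0$, depending only on these speeds, with the following property. Let $\omega_1^0,\dots,\omega_K^0>0$ satisfy one of the two conditions:
\begin{itemize}
\item[(i)] $\omega_k^0\geqslant\omega_*$ for all $k$, with at most one exception;
\item[(ii)] $K=2$, $\ \omega_1^0,\omega_2^0\geqslant1$ and $\ \dfrac{1-c_2^0}{1-c_1^0}<\dfrac{\omega_2^0}{\omega_1^0}<\dfrac{1+c_2^0}{1+c_1^0}$.
\end{itemize}
Then there exist $C,\theta,\alpha_0,L_0>0$ such that the following holds. Let $\uu$ solve \eqref{Z}, with
\[
\Big\|\uu(0)-\sum_kS[\omega_k^0,c_k^0,\sigma_k^0,\gamma_k^0]\Big\|_{\HH}\leqslant\alpha\leqslant\alpha_0,\qquad \sigma_{k+1}^0-\sigma_k^0\geqslant L\geqslant L_0 .
\]
There exist $\mathscr C^1$ functions $\omega_k,c_k,\sigma_k,\gamma_k$ such that $\eps=(\eps_u,\eps_n,\eps_v)=\uu-\sum_kS[\omega_k,c_k,\sigma_k,\gamma_k]$ satisfies, for all $t\geqslant0$,
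\[
\|\eps(t)\|_{\HH}+\sum_k\big(|\omega_k(t)-\omega_k^0|+|c_k(t)-c_k^0|+|\dot\sigma_k(t)-c_k^0|\big)\leqslant C(\alpha+e^{-\theta L}).
\]
Moreover, as $t\to+\infty$, the functions $\omega_k$ and $c_k$ converge, $\dot\sigma_k-c_k\to0$, and for all $R>0$,
\[
\|\eps_u(t)\|_{L^\infty(|x-\sigma_k(t)|<R)}+\|(\eps_n,\eps_v)(t)\|_{L^2(|x-\sigma_k(t)|<R)}\longrightarrow0 .
\]
\end{stmt}

\textbf{Remarks.}
\begin{itemize}
\item Under (i) or (ii), the theorem applies at large times to the solutions of \cite{Ri}. By continuity of the flow, it then describes all solutions starting in an $\HH$-neighbourhood of their initial data.
\item The proof also shows that the local $\HH$ norm of $\eps$ is square integrable in time; see \eqref{final}. The convergence cannot be global in space, since the perturbation may contain radiation and small solitary waves.
\item For $K=1$, condition (i) is empty. For $K=2$ and given speeds, it covers all pairs of pulsations outside a bounded set.
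\item Condition (ii) describes a Doppler effect. A sound wave moving to the right, respectively to the left, can extract mass from a solitary wave only if its wave number is at least $\omega/(1-c)$, respectively $\omega/(1+c)$. Under (ii), sound emitted by one wave at its own threshold is below the threshold of the other.
\item We do not prove stability for all pulsations. The argument works under the single linear condition \eqref{crit} below, which we verify in cases (i) and (ii). We do not know whether an exchange of mass can destabilize some of the remaining multi-solitary waves.
\end{itemize}

\textbf{Outline of the proof.} When \eqref{MMT} fails, moving mass from a small wave to a large one can release energy, and the monotonicity formula of \cite{MMT2} is lost. We estimate this exchange of mass directly.

After the modulation of section 1, we build in section 2 a functional of the remainder in which each pulsation $\omega_k^0$ is replaced by a number $\Omega_k$ compatible with \eqref{MMT}. It dissipates the momentum flux, or pressure, of the radiation on each side of each wave. The error is $\omega_k^0-\Omega_k$ times the mass gained by the $k$-th wave. In section 3 we compare the two quantities for time-harmonic solutions of the linearized system. The main point is that $\omega$ times the mass flux is negligible with respect to the pressure as $\omega\to+\infty$, uniformly in the frequency. In section 4 a compactness argument transfers the comparison to the nonlinear flow, and section 5 concludes. The Appendix shows that the linearized system has no non-radiating mode.

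The combination of localized mass and momentum comes from \cite{MMT2}. The exponential virial weights and the treatment of the nonlinear term in Lemma 2 come from Kowalczyk, Martel and Mu\~noz \cite{KMM}. Closing a virial estimate with a linear smoothing estimate is the strategy of Cuccagna, Maeda and their coauthors; see \cite{CDM}. We also use the factorization of $L_-$, as in \cite{Ch,Ma}, and the classical variation diminishing property of the kernel $\sech$ \cite{Ka}. Total positivity in Fourier variables was applied to the discrete spectrum of solitary waves by Albert \cite{Al}.

\textbf{Notation.} Set
\[
\kappa=\tfrac12\min_k\sqrt{\omega_k^0},\qquad \Delta=\min_k\{c_{k+1}^0-c_k^0,\ 1-|c_k^0|\},\qquad \alpha_1=\alpha+e^{-\theta L},\qquad \mathsf e(t)=e^{-2\theta(L+t)},
\]
where $\theta>0$ is small in terms of $\kappa$ and $\Delta$. The proof involves two large parameters $A,\Theta$ and a small parameter $\epsilon_0$. Constants $C$ and symbols $\cO$ are independent of them, of $\alpha$, of $L$ and of time. Constants $C_A$ may depend on $A$. We write $o(1)$ for quantities that tend to $0$, uniformly in time, as $\epsilon_0\to0$ and $L\to+\infty$ with $A,\Theta$ fixed. The real $L^2$ scalar product is $\langle\cdot,\cdot\rangle$. Differential identities are computed for smooth solutions; their integrated forms extend to $\HH$ by continuous dependence.

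\section{Modulation}

The profiles satisfy
\begin{equation}\label{prof}
E'(S)=cP'(S)-\nu M'(S),\qquad M(S)=4(1-c^2)\sqrt\omega,\qquad P(S)=\tfrac c2M(S)+\tfrac{16}3c\,\omega^{3/2}.
\end{equation}
The Jacobian of $(\sqrt\omega,c)\mapsto(M(S),P(S))$ equals $4(1-c^2)(\frac12M(S)+\frac{16}3\omega^{3/2})+128c^2\omega^{3/2}>0$. We write $S_k=S[\omega_k,c_k,\sigma_k,\gamma_k]$ and $\eps=\uu-\sum_kS_k$, and we impose
\begin{equation}\label{orth}
\langle\eps,M'(S_k)\rangle=\langle\eps,P'(S_k)\rangle=\langle\eps,\partial_\sigma S_k\rangle=\langle\eps,\partial_\gamma S_k\rangle=0 .
\end{equation}
Since $M$ and $P$ are invariant under translations and phase changes, the matrix of these four linear forms on $\partial_\omega S_k,\partial_cS_k,\partial_\sigma S_k,\partial_\gamma S_k$ is block triangular, and it is invertible.

Near the $k$-th wave we describe $\eps$ by the real quadruple $f_k=(a,b,r_+,r_-)$, a function of $y=x-\sigma_k$, where
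\begin{equation}\label{coord}
z=a+ib=e^{-i(c_ky/2+\gamma_k)}\eps_u,\qquad r_\pm=\tfrac12(\eps_n\pm\eps_v),\qquad \eta=r_++r_- .
\end{equation}
For real or complex quadruples we use the norms
\begin{align*}
\|f\|_w^2&=\int e^{-\kappa|y|/2}\big(|f|^2+|a'|^2+|b'|^2\big),\\
\|f\|_\flat^2&=|a(0)|^2+|b(0)|^2+\int e^{-\kappa|y|}\big(|a|^2+|b|^2\big)+\sum_\pm\|\sech(\kappa y/2)\,r_\pm\|_{H^{-1}}^2 .
\end{align*}
By Rellich's theorem, weak convergence for $\|\cdot\|_w$ implies strong convergence for $\|\cdot\|_\flat$. Finally, set
\[
W^2=\sum_k\|f_k\|_w^2,\qquad W_\flat^2=\sum_k\|f_k\|_\flat^2,\qquad M_k=M(S_k),\qquad P_k=P(S_k),
\]
and $\nu_k=\omega_k+c_k^2/4$, $\ m_k=(\dot\sigma_k-c_k,\ \dot\gamma_k-\nu_k)$.

\begin{stmt}{Proposition 1}
Let $\epsilon_0$ be small, $L$ large, and $\alpha$ small in terms of $\epsilon_0$. There exist $T^*\in(0,+\infty]$ and $\mathscr C^1$ parameters on $[0,T^*)$, initially within $C\alpha$ of $(\omega_k^0,c_k^0,\sigma_k^0,\gamma_k^0)$, such that \eqref{orth} holds and
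\begin{equation}\label{boot}
\|\eps\|_{\HH}+\sum_k\big(|\omega_k-\omega_k^0|+|c_k-c_k^0|\big)<\epsilon_0 .
\end{equation}
If $T^*<+\infty$, the left-hand side tends to $\epsilon_0$ as $t\to T^*$. Moreover,
\begin{equation}\label{mod}
\sigma_{k+1}-\sigma_k\geqslant L-1+\tfrac12\Delta t,\qquad |m_k|+|\dot\omega_k|+|\dot c_k|\leqslant C(W_\flat+\mathsf e).
\end{equation}
\end{stmt}

\textit{Proof.} The implicit function theorem gives the parameters, and continues them as long as \eqref{boot} holds and the smallest distance $d$ between the $\sigma_k$ exceeds $L/2$. They are $\mathscr C^1$ because $\uu$ is $\mathscr C^1$ with values in $H^{-1}$. Let
\[
B(S,\eps)=\big(-iS^n\eps_u-i\eps_nS^u,\ 0,\ -2\partial_x\Ree(\overline{S^u}\eps_u)\big)
\]
be the bilinear part of $\mathcal Z$, where $S=(S^u,S^n,S^v)$. Then
\begin{equation}\label{eqeps}
\partial_t\eps=\mathcal Z(\eps)+\sum_kG_k+\sum_{j<k}B(S_j,S_k),
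\end{equation}
with $G_k=B(S_k,\eps)-m_k\cdot(\partial_\sigma S_k,\partial_\gamma S_k)-\dot\omega_k\partial_\omega S_k-\dot c_k\partial_cS_k$. All derivatives of $S_k$ are $\cO(e^{-\kappa|x-\sigma_k|})$, so interactions between different waves are $\cO(e^{-\kappa d/2})$.

Differentiating \eqref{orth} gives a linear system for $(m_k,\dot\omega_k,\dot c_k)_k$ with a uniformly invertible matrix. In its right-hand side, the terms linear in $\eps$ are tested against smooth localized functions, and the quadratic terms contain a factor $\eps_u$. It is therefore $\cO(W_\flat+e^{-\kappa d/2})$. In particular $|\dot\sigma_k-c_k^0|\leqslant\Delta/4$, and \eqref{mod} follows. \hfill\qedsymbol

\textbf{From now on, all times belong to $[0,T^*)$.} For a bounded Lipschitz function $\varphi$, the contributions of $G_k$ to the mass and momentum of $\eps$, weighted by $\varphi$, are
\[
\mathcal M_k[\varphi]=2\Ree\int\varphi\,\overline{\eps_u}\,G_k^u,\qquad
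\mathcal P_k[\varphi]=\Imm\int\overline{G_k^u}\,(2\varphi\partial_x\eps_u+\varphi'\eps_u)+\int\varphi\,(\eps_nG_k^v+\eps_vG_k^n).
\]

\begin{stmt}{Lemma 1}
We have $\dot M_k=-\mathcal M_k[1]+\cO(\mathsf e)$, $\ \dot P_k=-\mathcal P_k[1]+\cO(\mathsf e)$ and
\[
|\mathcal M_k[\varphi]|+|\mathcal P_k[\varphi]|\leqslant C\,(WW_\flat+\mathsf e)\,\sup_x\frac{|\varphi(x)|+|\varphi'(x)|}{1+|x-\sigma_k|}.
\]
Consequently $|\dot M_k|+|\dot P_k|+|\dot\omega_k|+|\dot c_k|\leqslant C(WW_\flat+\mathsf e)$.
\end{stmt}

\textit{Proof.} Let $\mathcal Q$ be $M$ or $P$. It is a quadratic form, and $\langle\mathcal Q'(\uu),\mathcal Z(\uu)\rangle=0$ for every $\uu$. Applying this to $S_k$, $\eps$ and $S_k+\eps$ gives
\[
\langle\mathcal Q'(\eps),\mathcal Z(S_k)\rangle+\langle\mathcal Q'(S_k),\mathcal Z(\eps)+B(S_k,\eps)\rangle=-\langle\mathcal Q'(\eps),B(S_k,\eps)\rangle .
\]
Since $G_k=B(S_k,\eps)-\partial_tS_k+\mathcal Z(S_k)$, the time derivative of $\langle\mathcal Q'(S_k),\eps\rangle=0$ then reads $\frac{d}{dt}\mathcal Q(S_k)=-\langle\mathcal Q'(\eps),G_k\rangle+\cO(\mathsf e)$.

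In $\mathcal P_k[\varphi]$, the two terms $\pm2\int\varphi\,\eps_n\Ree(\overline{S_k^u}\partial_x\eps_u)$ cancel. Every other term of $\mathcal M_k[\varphi]$ and $\mathcal P_k[\varphi]$ has a coefficient $\cO(e^{-\kappa|x-\sigma_k|})$, and contains either an undifferentiated factor $\eps_u$ or one of $m_k,\dot\omega_k,\dot c_k$. The bound follows from the Cauchy--Schwarz inequality and \eqref{mod}. The last assertion uses the Jacobian computed after \eqref{prof}. \hfill\qedsymbol

\section{Control of local quantities}

We say that positive numbers $h_k^\pm$, $\Omega_k$ $(1\leqslant k\leqslant K)$ are \emph{admissible} if
\begin{equation}\label{adm}
\begin{gathered}
h_k^++h_{k+1}^-=c_{k+1}^0-c_k^0,\qquad \Omega_k-\tfrac14(h_k^+)^2=\Omega_{k+1}-\tfrac14(h_{k+1}^-)^2\qquad(k<K),\\
|c_k^0\pm h_k^\pm|<1,\qquad \Omega_k>\tfrac14(h_k^\pm)^2\qquad(k\leqslant K).
\end{gathered}
\end{equation}
Such numbers will be chosen in Proposition 3. For $A\geqslant1$, define
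\[
\zeta_k(y)=\exp\Big(-\frac{|y|}{Ah_k^\pm}\Big)\quad\text{for }\pm y\geqslant0,\qquad \varphi_k(y)=\frac2A\int_0^y\zeta_k^2 ,
\]
so that $\varphi_k(\pm\infty)=\pm h_k^\pm$. Let
\[
\tilde c(t,x)=\tilde c_0+\sum_k\varphi_k(x-\sigma_k),\qquad \tilde\nu(t,x)=\tilde\nu_0+\frac12\sum_kc_k(t)\varphi_k(x-\sigma_k).
\]
The first line of \eqref{adm} implies that the increment of $\Omega_k+\frac14(c_k^0)^2$ from $k$ to $k+1$ equals $\frac12(c_k^0h_k^++c_{k+1}^0h_{k+1}^-)$. We can thus choose the constants $\tilde c_0,\tilde\nu_0$ so that, for every $k$, on the interval where $\sigma_k$ is the nearest centre,
\begin{equation}\label{cell}
\tilde c=c_k^0+\varphi_k(x-\sigma_k)+o(1),\qquad \tilde\nu=\Omega_k+\tfrac14(c_k^0)^2+\tfrac12c_k^0\varphi_k(x-\sigma_k)+o(1)
\end{equation}
in $W^{1,\infty}$. The virial functional and its dissipation are
\begin{align*}
V&=\int\Big(\tilde c\,\big(\Imm(\overline{\eps_u}\partial_x\eps_u)+\eps_n\eps_v\big)-\tilde\nu|\eps_u|^2\Big),\qquad D=\sum_kD_{k,A}(f_k),\\
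D_{k,A}(f)&=\frac2A\int\Big(2|(\zeta_ka)'|^2+2|(\zeta_kb)'|^2+\zeta_k^2\big((1-c_k^0)|r_+|^2+(1+c_k^0)|r_-|^2\big)\Big).
\end{align*}

\begin{stmt}{Lemma 2}
We have
\[
\dot V=D-\sum_k\Big(c_k^0\dot P_k-\big(\Omega_k+\tfrac14(c_k^0)^2\big)\dot M_k\Big)+\cO\big(A^{-1}WW_\flat+\mathsf e\big)+o(1)(D+W^2).
\]
\end{stmt}

\textit{Proof.} For \eqref{Z}, the flux of mass is $2\Imm(\bar u\partial_xu)$ and the flux of momentum is
\[
2|\partial_xu|^2-\tfrac12\partial_x^2|u|^2+n|u|^2+\tfrac12(n^2+v^2).
\]
Using \eqref{eqeps}, and the variables \eqref{coord} in the $k$-th term, we obtain
\begin{align*}
\dot V=\sum_k\Big[&\int\varphi_k'\Big(2|z'|^2-\tfrac12(|z|^2)''+(1-c_k)r_+^2+(1+c_k)r_-^2+\eta|z|^2\Big)+\mathcal P_k[\tilde c]-\mathcal M_k[\tilde\nu]\\
&-(\dot\sigma_k-c_k)\int\varphi_k'\big(\Imm(\bar zz')+r_+^2-r_-^2\big)-\frac{\dot c_k}2\int\varphi_k|z|^2\Big]+\cO(\mathsf e).
\end{align*}
Put $w=\zeta_kz$. Since $(\log\zeta_k)''$ is a multiple of the Dirac mass at $0$, integration by parts gives
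\[
\int\zeta_k^2\Big(2|z'|^2-\tfrac12(|z|^2)''\Big)=2\int|w'|^2-\frac1A\Big(\frac1{h_k^+}+\frac1{h_k^-}\Big)|z(0)|^2 .
\]
For the cubic term, integrating the exponential by parts on each half-line yields
\[
\int\zeta_k^2|z|^4=\int\zeta_k^{-2}|w|^4\leqslant CA\int\zeta_k^{-2}|w|^3|w'|\leqslant CA\|z\|_{L^\infty}\Big(\int\zeta_k^2|z|^4\Big)^{1/2}\|w'\|_{L^2}.
\]
Hence $\int\varphi_k'|\eta||z|^2\leqslant C_A\epsilon_0D$.

Next, $|\int\zeta_k^2\Imm(\bar zz')|=|\int\Imm(\bar ww')|\leqslant\epsilon_0\|w'\|_{L^2}$. By \eqref{mod} and Lemma 1, the terms containing $\dot\sigma_k-c_k$ and $\dot c_k$ are thus $o(1)(D+W^2+\mathsf e)$.

Finally $|\varphi_k|+|\varphi_k'|\leqslant2A^{-1}(1+|y|)$. By \eqref{cell} and Lemma 1,
\[
\mathcal P_k[\tilde c]=-c_k^0\dot P_k+\cO(A^{-1}WW_\flat+\mathsf e)+o(1)W^2,
\]
and the same argument applies to $\mathcal M_k[\tilde\nu]$. \hfill\qedsymbol

We use this identity twice: first with a fixed value of $A$, then with a large one.

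\begin{stmt}{Lemma 3}
For all $T$,
\[
\int_0^TW^2\leqslant C\Big(\alpha_1^2+\|\eps(T)\|_{\HH}^2+\int_0^TW_\flat^2\Big).
\]
\end{stmt}

\textit{Proof.} In this proof, fix $A$ such that $Ah_k^\pm\geqslant8/\kappa$. Then $e^{-\kappa|y|/2}\leqslant e^{-\kappa|y|/4}\zeta_k^2$. Together with $|w(y)|\leqslant|z(0)|+|y|^{1/2}\|w'\|_{L^2}$, this gives $W^2\leqslant C(D+W_\flat^2)$. Lemmas 1 and 2 give $\frac12D\leqslant\dot V+C(WW_\flat+\mathsf e)+o(1)W^2$. We integrate, and conclude with $|V|\leqslant C\|\eps\|_{\HH}^2$ and Young's inequality. \hfill\qedsymbol

\begin{stmt}{Lemma 4}
For all $T$ and $A\geqslant1$,
\begin{align*}
\frac1C\|\eps(T)\|_{\HH}^2+(1-o(1))\int_0^TD\leqslant{}&\sum_k(\omega_k^0-\Omega_k)\big(M_k(T)-M_k(0)\big)\\
&+\Big(\frac CA+o(1)\Big)\int_0^TW^2+C\big(\alpha_1^2+W(T)^2\big).
\end{align*}
\end{stmt}

\textit{Proof.} By \eqref{prof} and \eqref{orth}, the conserved energy expands as
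\[
E(\uu)=\sum_kE(S_k)+E(\eps)+\cO(W^2+\mathsf e).
\]
Also $\frac d{dt}E(S_k)=c_k\dot P_k-\nu_k\dot M_k$. By Lemma 1, replacing $c_k,\omega_k$ with $c_k^0,\omega_k^0$ in this formula costs $o(1)(W^2+\mathsf e)$. Integrating Lemma 2 then gives the stated inequality, with $E(\eps(T))-V(T)$ in place of its first term. Now
\[
E(\eps)-V=\int\Big(\big|\partial_x\eps_u-\tfrac i2\tilde c\,\eps_u\big|^2+\big(\tilde\nu-\tfrac14\tilde c^2\big)|\eps_u|^2+\tfrac12(\eps_n^2+\eps_v^2)-\tilde c\,\eps_n\eps_v\Big)+\cO(\|\eps\|_{\HH}^3).
\]
By \eqref{cell}, $\tilde\nu-\frac14\tilde c^2=\Omega_k-\frac14\varphi_k^2+o(1)$ on the $k$-th interval. The second line of \eqref{adm} bounds both this function and $1-|\tilde c|$ from below, independently of $A$. Hence $E(\eps)-V\geqslant C^{-1}\|\eps\|_{\HH}^2$. \hfill\qedsymbol

\section{Exchange of mass for the linearized system}

\subsection{Modes}

Fix $\omega>0$ and $c\in(-1,1)$, and set $\phi=\phi_\omega$, $\beta=\sqrt{1-c^2}$, $s_\pm=\pm1-c$ and $L_-=-\partial_y^2+\omega-\phi^2$. In the variables \eqref{coord}, the linearized system is $\partial_tf=\cL f$, where
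\[
\cL f=\big(L_-b,\ -L_-a-\beta\phi\eta,\ -s_+r_+'-\beta(\phi a)',\ -s_-r_-'+\beta(\phi a)'\big).
\]
Let $Z_\omega,Z_c,Z_\sigma,Z_\gamma$ represent $\partial_\omega S,\partial_cS,\partial_\sigma S,\partial_\gamma S$ in these variables, and put $Z=(Z_\sigma,Z_\gamma)$. Differentiating the family of solitary waves gives
\[
\cL Z_\sigma=\cL Z_\gamma=0,\qquad \cL Z_\omega=Z_\gamma,\qquad \cL Z_c=Z_\sigma+\tfrac c2Z_\gamma .
\]

A \emph{mode} of frequency $\tau\in\R$ is a pair $(f,m)$, with $f$ a smooth complex quadruple and $m\in\C^2$, such that
\[
i\tau f=\cL f-m\cdot Z\qquad\text{and}\qquad \cA(f):=\limsup_{|y|\to\infty}\big(|a'|+|b'|+|r_+|+|r_-|\big)<+\infty .
\]
The rate at which the wave emits mass is given by the Hermitian form
\[
\cF(f,m)=-2\Ree\int\big(\beta\phi\,\eta\,\bar b+m\cdot(Z^a\bar a+Z^b\bar b)\big),
\]
where $Z^a,Z^b$ are the first two components of $Z$.

For a mode, multiplying the first two equations by $\bar a$ and $\bar b$ shows that $\cF=2[\Ree(\bar ab'-\bar ba')]_{-\infty}^{+\infty}$. We can therefore reduce to $m=0$ without changing $\cF$ or the behaviour of $f$ at infinity. It suffices to add to $f$ the function $m\cdot Z/(i\tau)$ if $\tau\neq0$, and a combination of $Z_\omega,Z_c$ if $\tau=0$. By complex conjugation we can also assume $\tau\geqslant0$. With $z_\pm=a\pm ib$, $\varrho=\beta\phi a$ and $\xi_\pm=\tau/s_\pm$, the system becomes
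\begin{equation}\label{ode}
(L_-\pm\tau)z_\pm=-\beta\phi\eta,\qquad r_\pm'+i\xi_\pm r_\pm=-\varrho'/|s_\pm| .
\end{equation}
All terms containing $\phi$ decay exponentially. Hence $e^{i\xi_\pm y}r_\pm$ has limits at both infinities. Likewise, up to exponentially small errors at each infinity, $z_\pm$ is zero if $\omega\pm\tau>0$, affine if $\omega\pm\tau=0$, and a combination of two oscillating exponentials if $\omega\pm\tau<0$.

\begin{stmt}{Proposition 2}
If $(f,m)$ is a mode and $\cA(f)=0$, then $f\in\operatorname{span}(Z_\omega,Z_c,Z_\sigma,Z_\gamma)$.
\end{stmt}

The proof is given in the Appendix. We define the \emph{pressure} of a mode on each side by
\[
\Pi_\pm(f)=\lim_{y\to\pm\infty}\big((1-c)|r_+|^2+(1+c)|r_-|^2\big)+\iota\limsup_{y\to\pm\infty}\big(|a'|^2+|b'|^2\big),
\]
where $\iota>0$ is an absolute constant, fixed in Lemma 7.

\subsection{Control of the mass flux}

\begin{stmt}{Lemma 5}
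For a mode of frequency $\tau$, we have $\cF=0$ if $|\tau|<\omega$, and otherwise
\begin{equation}\label{flux}
|\tau|\,\cF=-\Big[(1-c)^2|r_+|^2-(1+c)^2|r_-|^2\Big]_{-\infty}^{+\infty}.
\end{equation}
In particular, $-\omega\cF\leqslant(1-c)\Pi_++(1+c)\Pi_-$.
\end{stmt}

\textit{Proof.} Take $m=0$ and $\tau\geqslant0$. Since $z_+$ decays, its equation gives $\Imm\int\phi\eta\bar z_+=0$. If $\tau<\omega$ the same holds for $z_-$, and so $\cF=0$. Otherwise we deduce $\cF=-2\Imm\int\eta\bar\varrho$. The functions $q_\pm=r_\pm+\varrho/|s_\pm|$ satisfy
\begin{equation}\label{q}
(e^{i\xi_\pm y}q_\pm)'=\frac{i\xi_\pm}{|s_\pm|}e^{i\xi_\pm y}\varrho,\qquad\text{hence}\qquad(|q_\pm|^2)'=\frac{2\xi_\pm}{|s_\pm|}\Imm(r_\pm\bar\varrho).
\end{equation}
Integration gives \eqref{flux}. The last inequality follows by keeping only the terms $|r_+(+\infty)|^2$ and $|r_-(-\infty)|^2$. \hfill\qedsymbol

So $\omega\cF$ is always bounded by the pressure. For large $\omega$ it is much smaller, because sound with $|\tau|\geqslant\omega$ oscillates rapidly on the scale of the wave. The difficulty is the threshold resonance of $L_-$, which can make a mode very large near the wave when $|\tau|$ is close to $\omega$.

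\begin{stmt}{Lemma 6}
Let $c\in(-1,1)$ and $\delta>0$. If $\omega$ is large enough in terms of $c$ and $\delta$, every mode satisfies $\omega|\cF|\leqslant\delta\cA^2$.
\end{stmt}

\textit{Proof.} Take $m=0$ and $\tau=\lambda\omega$ with $\lambda\geqslant1$. By \eqref{flux}, $\omega|\cF|\leqslant C\lambda^{-1}\cA^2$. We may thus assume $\lambda\leqslant\lambda_0$, where $\lambda_0$ depends only on $\delta$. In this proof, constants depend only on $c$ and $\lambda_0$.

Write $(a,b)(y)=\sqrt\omega\,(\tilde a,\tilde b)(\sqrt\omega\,y)$ and $r_\pm(y)=\omega\,\tilde r_\pm(\sqrt\omega\,y)$, and drop the tildes. Then \eqref{ode} becomes
\begin{equation}\label{scaled}
(L_-\pm\lambda)z_\pm=-\beta Q\eta,\qquad r_\pm'+i\xi_\pm r_\pm=-\varrho'/|s_\pm|,\qquad \varrho=\beta Qa,\qquad \xi_\pm=\sqrt\omega\,\lambda/s_\pm,
\end{equation}
with now $L_-=-\partial_y^2+1-Q^2$. The scaling divides $\cF$ by $\omega^{3/2}$ and $\cA$ by $\omega$. It therefore suffices to prove $|\cF|\leqslant C\omega^{-1}\cA^2$ in the new variables. The rescaled forms of \eqref{flux} and \eqref{q} give
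\begin{equation}\label{osc}
|\cF|\leqslant2\cA\sum_\pm\Big|\int e^{i\xi_\pm y}\varrho\Big| .
\end{equation}

\textit{(The resonant component.)} Let $\mathsf t=\tanh$, $\mu=\sqrt{\lambda-1}$, $w=z_-'+\mathsf tz_-$ and $p=\mathsf tw-\lambda z_-$. The factorization $L_-=(-\partial_y+\mathsf t)(\partial_y+\mathsf t)$ gives $w'=p+\beta Q\eta$ and $p'=-\mu^2w-\beta Q'\eta$. Thus
\begin{equation}\label{jost}
\big(e^{\pm i\mu y}(p\mp i\mu w)\big)'=-\beta\,(e^{\pm i\mu y}Q)'\,\eta .
\end{equation}
At infinity, $\limsup\mu|z_-|\leqslant\limsup|z_-'|\leqslant\cA$. Since $p=\mathsf tz_-'-(\mu^2+\mathsf t')z_-$, we get $\limsup(|p|+\mu|w|)\leqslant C\cA$. Set
\[
\varkappa=w(0)/\lambda,\qquad N=\cA+\|\eta\|_{L^\infty}+\omega^{-1}|\varkappa| .
\]
Integrating \eqref{jost} gives
\begin{equation}\label{jost2}
\|p\|_{L^\infty}+\mu\|w\|_{L^\infty}+\|w'\|_{L^\infty}\leqslant CN,\qquad \Big|\int(e^{i\mu y}Q)'\eta\Big|\leqslant C\cA .
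\end{equation}
In particular $\mu|\varkappa|\leqslant CN$, and $z^\sharp=z_--\varkappa\mathsf t$ is bounded by $CN(1+|y|)$. Since $L_-\mathsf t=\mathsf t$, we have
\[
(L_--\lambda)z^\sharp=\mu^2\varkappa\mathsf t-\beta Q\eta=\cO(N).
\]
The first two derivatives of $z^\sharp$ are thus also bounded by $CN(1+|y|)$. Moreover $\|z_+\|_{H^2}\leqslant CN$, because $L_-\geqslant0$. As $a=\frac12(z_++z_-)$ and $Q\mathsf t=-Q'$, we conclude that
\begin{equation}\label{rho}
\varrho=-\tfrac12\beta\varkappa Q'+\varrho^\sharp,\qquad \|\varrho^\sharp\|_{W^{2,1}}\leqslant CN .
\end{equation}

\textit{(The acoustic response.)} Solve the equations for $r_\pm$ from $-\infty$ and integrate by parts once. The two terms $\mp\varrho'/(i\sqrt\omega\,\lambda)$ cancel in the sum, and we find
\[
\eta(y)=\frac1{i\sqrt\omega\,\lambda}\int_{-\infty}^y\big(e^{i\xi_+(x-y)}-e^{i\xi_-(x-y)}\big)\varrho''(x)\,dx+\cO(\cA).
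\]
Insert \eqref{rho} and integrate by parts twice more in the term containing $Q'$. Since $s_+-s_-=2$, we obtain, uniformly in $y$,
\begin{equation}\label{eta}
\eta=\frac{\beta\varkappa}{\omega\lambda^2}\,Q'''+\cO\big(\cA+\omega^{-1/2}N\big).
\end{equation}
Now $\int(e^{i\mu y}Q)'Q'''=-\|Q''\|_{L^2}^2+\cO(\mu)$ and $\mu|\varkappa|\leqslant CN$. The last bound of \eqref{jost2} therefore gives $\omega^{-1}|\varkappa|\leqslant C(\cA+\omega^{-1/2}N)$. By \eqref{eta}, $\|\eta\|_{L^\infty}$ obeys the same bound. Hence $N\leqslant C\cA$ for $\omega$ large.

Finally, by \eqref{rho} and $|\xi_\pm|\geqslant\frac12\sqrt\omega$,
\[
\Big|\int e^{i\xi_\pm y}\varrho\Big|\leqslant C\big(\omega^{-2}|\varkappa|+\omega^{-1}N\big)\leqslant C\omega^{-1}\cA ,
\]
and \eqref{osc} concludes the proof. \hfill\qedsymbol

\subsection{Choice of the weights}

\begin{stmt}{Proposition 3}
Assume (ii), or (i) with $\omega_*$ large enough in terms of the speeds. There exist admissible numbers $h_k^\pm,\Omega_k$ and $\vartheta\in(0,1)$ such that, for every $k$, every mode associated with $(\omega_k^0,c_k^0)$ satisfies
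\begin{equation}\label{crit}
(\Omega_k-\omega_k^0)\,\cF\leqslant\vartheta\,\big(h_k^+\Pi_++h_k^-\Pi_-\big).
\end{equation}
\end{stmt}

\textit{Proof.} We omit the superscripts $0$. Note that \eqref{crit} is trivial when $\Omega_k=\omega_k$.

(i) Let $\omega_j$ be the smallest pulsation. Take $\Omega_j=\omega_j$ and $h_j^\pm=\min(\Delta/2,\sqrt{\omega_j})$. Take $h_k^+=\Delta/2$ for $k>j$, and $h_k^-=\Delta/2$ for $k<j$. The first line of \eqref{adm} determines the other numbers.

For $k>j$ we have $h_k^-\geqslant h_k^+$, so by induction
\[
\Omega_k-\tfrac14(h_k^+)^2\geqslant\Omega_k-\tfrac14(h_k^-)^2=\Omega_{k-1}-\tfrac14(h_{k-1}^+)^2>0 .
\]
The case $k<j$ is symmetric, and the numbers are admissible. Moreover $\Omega_k\leqslant\omega_j+\frac14(c_K-c_1)^2\leqslant\omega_j+1$. If $\omega_*\geqslant1$, we thus have $|\Omega_k-\omega_k|\leqslant\omega_k$ for $k\neq j$. For these $k$ we also have $h_k^\pm\geqslant\Delta/2$, so that $\cA^2\leqslant C(h_k^+\Pi_++h_k^-\Pi_-)$ with $C$ depending only on the speeds. Lemma 6 gives \eqref{crit} with $\vartheta=\frac12$.

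(ii) By the symmetry $(x,v)\mapsto(-x,-v)$ we may assume $\omega_1\geqslant\omega_2$. Let $\chi=1-\omega_2/\omega_1\in[0,1)$. The hypothesis says that $(1-c_1)\chi<c_2-c_1$. Take $\Omega_2=\omega_2$, $h_2^+=\Delta/2$ and
\[
(1+c_1)\chi<h_1^-<1+c_1,\qquad \max\big((1-c_1)\chi,\tfrac12(c_2-c_1)\big)<h_1^+<c_2-c_1 .
\]
Then \eqref{adm} determines $h_2^-$ and $\Omega_1\geqslant\omega_2$. If $\Omega_1\leqslant\omega_1$, then $0\leqslant\omega_1-\Omega_1\leqslant\chi\omega_1$, and \eqref{crit} follows from Lemma 5. Otherwise we decrease $h_1^+$ towards $\frac12(c_2-c_1)$ until $\Omega_1=\omega_1$. In both cases $\Omega_k\geqslant1>\frac14(h_k^\pm)^2$, so the numbers are admissible. \hfill\qedsymbol

\textbf{The rest of the proof uses (i) and (ii) only through \eqref{crit}.}

\section{Compactness argument}

\subsection{Estimates at a fixed frequency}

Fix $k$, take $(\omega,c)=(\omega_k^0,c_k^0)$, and drop the index $k$. Let $\Lambda f\in\C^4$ denote the four forms \eqref{orth} for these parameters, written in the variables \eqref{coord} and extended by complex linearity. For $\tau\in\R$, $m\in\C^2$ and a complex $f\in(H^1)^2\times(L^2)^2$, set
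\[
\mathcal R_A(\tau,f,m)=\frac1{1+\tau^2}\,\|i\tau f-\cL f+m\cdot Z\|_{H^{-1}(-A^2,A^2)}^2+|\Lambda f|^2 .
\]

\begin{stmt}{Lemma 7}
The following holds if $\iota$ is a small enough absolute constant. Let $A_j\to+\infty$, and assume
\[
\|f_j\|_w^2+|m_j|^2\leqslant1,\qquad D_{A_j}(f_j)\to\ell<+\infty,\qquad \mathcal R_{A_j}(\tau_j,f_j,m_j)=\cO(A_j^{-4}).
\]
Along a subsequence, $(f_j,m_j)$ converges weakly to some $(f,m)$ with $\Lambda f=0$. Either $f=0$, or $(f,m)$ is a mode and $h^+\Pi_+(f)+h^-\Pi_-(f)\leqslant\ell$.
\end{stmt}

\textit{Proof.} If $|\tau_j|\to+\infty$, dividing the equation by $\tau_j$ shows that $f_j\to0$ in the sense of distributions. Otherwise we may assume $\tau_j\to\tau$. The limit then solves $i\tau f=\cL f-m\cdot Z$ and is smooth.

We study $f$ at $+\infty$, the other side being symmetric. Put $H_j=h^+A_j$, and let $\zeta=e^{-y/H_j}$. Let $\psi_R$ equal $0$ for $y\leqslant R$, equal $1$ for $y\geqslant R+1$, and be affine in between. We test the equation for $f_j$ against uniformly bounded and uniformly Lipschitz functions supported in $[R,A_j^2]$. Their $H^1$ norms are $\cO(A_j)$, so the residual contributes $\cO(A_j^{-1})$. The terms containing $\phi$ or $Z$ contribute $\cO(e^{-\kappa R/2})$.

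\textit{(Acoustic components.)} Let $(r,s)$ be $(r_+,s_+)$ or $(r_-,s_-)$. The test function $e^{i\tau_jy/s}\psi_R\,(\zeta^2-\zeta^2(A_j^2))_+$ gives
\[
\Big|\int_R^{R+1}e^{i\tau y/s}r\Big|\leqslant\liminf_j\int_0^\infty\frac2{H_j}\zeta^2|r_j|+Ce^{-\kappa R/2}.
\]
The function $e^{i\tau y/s}r$ has an integrable derivative, and $2\zeta^2/H_j$ is a probability density on $(0,\infty)$. Letting $R\to+\infty$, we obtain
\begin{equation}\label{lsc}
h^+\lim_{y\to+\infty}|r|^2\leqslant\liminf_j\frac2{A_j}\int_0^\infty\zeta^2|r_j|^2 .
\end{equation}

\textit{(Schr\"odinger components.)} Let $z_j=a_j\pm ib_j$, and choose $\mu_j\to\mu$ with $\mu_j^2=\omega\pm\tau_j$ and $\Ree\mu_j\geqslant0$. The free part of the equation is $z_j''-\mu_j^2z_j=e^{\mu_jy}\big(e^{-\mu_jy}(z_j'+\mu_jz_j)\big)'$. We test with $e^{-\mu_j(y-R)}\psi_R\,\chi(y/H_j)$, where $\chi$ is a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. In the term containing $\chi'$, one more integration by parts removes the factor $\mu_j$. This gives
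\[
\Big|\int_R^{R+1}e^{-\mu(y-R)}(z'+\mu z)\Big|\leqslant C_0\liminf_j\int_{H_j}^{2H_j}\Big(\frac{|z_j'|}{H_j}+\frac{|z_j|}{H_j^2}\Big)+Ce^{-\kappa R/2},
\]
where $C_0$ denotes absolute constants. With $w_j=\zeta z_j$, we have on $[H_j,2H_j]$
\[
|z_j|\leqslant C_0\big(|z_j(0)|+H_j^{1/2}\|w_j'\|_{L^2(0,\infty)}\big),\qquad |z_j'|\leqslant C_0|w_j'|+|z_j|/H_j .
\]
The sequence $z_j(0)$ is bounded, and $e^{-\mu(y-R)}(z'+\mu z)$ varies by $\cO(e^{-\kappa R/2})$ on $[R,\infty)$. It follows that
\[
h^+\limsup_{y\to+\infty}|z'+\mu z|^2\leqslant C_0\liminf_j\frac1{A_j}\int_0^\infty|w_j'|^2 .
\]
If $\mu=0$, this bounds $\limsup|z'|$. It also does if $\mu^2<0$, because both square roots may then be used. If $\mu>0$, boundedness of $z'+\mu z$ and the variation bound above force $z'+\mu z\to0$, and hence $z'\to0$.

Thus $(f,m)$ is a mode. For $\iota$ small, adding these estimates to \eqref{lsc} and to their analogues at $-\infty$ gives the result. \hfill\qedsymbol

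\begin{stmt}{Lemma 8}
For every $\delta>0$ there exists $C_\delta$ such that, for all $A\geqslant C_\delta$ and all $(\tau,f,m)$,
\begin{align*}
\|f\|_\flat^2&\leqslant C_\delta D_A(f)+\delta\big(\|f\|_w^2+|m|^2\big)+A^4\mathcal R_A(\tau,f,m),\\
(\Omega-\omega)\cF(f,m)&\leqslant\vartheta D_A(f)+\delta\big(\|f\|_w^2+|m|^2\big)+A^4\mathcal R_A(\tau,f,m).
\end{align*}
\end{stmt}

\textit{Proof.} Both left-hand sides are bounded and weakly continuous on the ball $\|f\|_w^2+|m|^2\leqslant1$. Suppose that one of the inequalities fails with $C_\delta=j$, for infinitely many integers $j$. Normalize the counterexamples by $\|f_j\|_w^2+|m_j|^2=1$. Lemma 7 then applies to a subsequence.

For the first inequality we get $\ell=0$ and $\|f\|_\flat^2\geqslant\delta$. Then $\cA(f)=0$, and $f$ is a combination of $Z_\omega,Z_c,Z_\sigma,Z_\gamma$ by Proposition 2. Since $\Lambda f=0$, this forces $f=0$, a contradiction.

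For the second we get $(\Omega-\omega)\cF(f,m)\geqslant\vartheta\ell+\delta$. Then $f\neq0$, so $(f,m)$ is a mode, and it violates \eqref{crit}. \hfill\qedsymbol

\subsection{Estimates in time}

\begin{stmt}{Proposition 4}
If $\epsilon_0$ is small and $L$ is large, then for all $T$,
\[
\|\eps(T)\|_{\HH}^2+\int_0^TW^2\leqslant C\big(\alpha_1^2+W(T)^2\big).
\]
\end{stmt}

\textit{Proof.} Write \eqref{eqeps} in the variables \eqref{coord}, with the coefficients of $\cL$ and $Z$ frozen at $(\omega_k^0,c_k^0)$:
\[
\partial_tf_k=\cL f_k-m_k\cdot Z+g_k .
\]
The error $g_k$ consists of:
\begin{itemize}
\item terms linear in $f_k$, $\partial_yf_k$ or $m_k$, whose coefficients are smooth and locally $o(1)$;
\item the quadratic terms $\eta z$ and $\partial_y|z|^2$;
\item multiples of $\dot\omega_k$ and $\dot c_k$, and terms involving another wave.
\end{itemize}
By \eqref{orth}, \eqref{boot}, \eqref{mod} and Lemma 1, we therefore have
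\[
\|g_k\|_{H^{-1}(-A^2,A^2)}+|\Lambda f_k|\leqslant o(1)W+C_A\mathsf e,\qquad \dot M_k=-\cF(f_k,m_k)+o(1)W^2+\cO(\mathsf e).
\]
Let $\hat f_k(\tau)=(2\pi)^{-1/2}\int_0^Te^{-i\tau t}f_k\,dt$, and define $\hat m_k,\hat g_k$ in the same way. Then
\[
i\tau\hat f_k-\cL\hat f_k+\hat m_k\cdot Z=\hat g_k+(2\pi)^{-1/2}\big(f_k(0)-e^{-i\tau T}f_k(T)\big).
\]
Put $X=\int_0^TW^2$, $J=\int_0^TD$ and $Y=\alpha_1^2+W(T)^2$. The factor $(1+\tau^2)^{-1}$ makes the boundary terms integrable in $\tau$, so that
\[
A^4\int\mathcal R_A(\tau,\hat f_k,\hat m_k)\,d\tau\leqslant o(1)X+C_AY .
\]
We integrate Lemma 8 in $\tau$, apply Plancherel's identity and sum over $k$. For $A\geqslant C_\delta$ this gives
\begin{align}
\int_0^TW_\flat^2&\leqslant C_\delta J+(C\delta+o(1))X+C_AY,\label{t1}\\
\sum_k(\omega_k^0-\Omega_k)\big(M_k(T)-M_k(0)\big)&\leqslant\vartheta J+(C\delta+o(1))X+C_AY.\label{t2}
\end{align}
Lemma 3 and \eqref{t1}, with a small fixed value of $\delta$, give for all large $A$
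\[
X\leqslant C_1\big(J+\|\eps(T)\|_{\HH}^2\big)+C_AY,
\]
where $C_1$ does not depend on $A$. Lemma 4 and \eqref{t2}, with a second value of $\delta$, give
\[
\frac1C\|\eps(T)\|_{\HH}^2+(1-\vartheta-o(1))J\leqslant\Big(C\delta+\frac CA+o(1)\Big)X+C_AY .
\]
We choose this second $\delta$ small in terms of $C_1$ and $1-\vartheta$. We then fix $A$ large, and finally take $\epsilon_0$ small and $L$ large. The term containing $X$ is absorbed. \hfill\qedsymbol

\section{Weinstein functional}

The parameter $A$ is now fixed. It remains to remove the term $W(T)^2$ from Proposition 4. For this we need the classical energy argument \cite{We,MMT2,Ri}, but only on time intervals of bounded length.

\subsection{Control on bounded time intervals}

\begin{stmt}{Lemma 9}
There exists $C$ such that, for any $\Theta\geqslant1$, if $\epsilon_0$ is small and $L$ is large in terms of $\Theta$, then
\[
\|\eps(t_2)\|_{\HH}^2\leqslant C\big(\|\eps(t_1)\|_{\HH}^2+\alpha_1^2\big)\qquad\text{whenever }t_1\leqslant t_2\leqslant t_1+\Theta .
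\]
\end{stmt}

\textit{Proof.} Let $L_+=L_--2\phi^2$. In the variables \eqref{coord}, the quadratic part of $E+\nu M-cP$ at $S$ is
\[
\mathcal H(\eps)=\langle L_+a,a\rangle+\langle L_-b,b\rangle+\frac12\int(\beta\eps_n+2\phi a)^2+\frac12\int(\eps_v-c\eps_n)^2 .
\]
By \cite{We}, $\langle L_-b,b\rangle$ controls the squared $H^1$ distance from $b$ to $\R\phi$. If $\langle a,\phi\rangle=0$, then $\langle L_+a,a\rangle$ controls the squared $H^1$ distance from $a$ to $\R\phi'$. On $M'(S)^\perp$, the form $\mathcal H$ thus controls the squared distance to $\operatorname{span}(\partial_\sigma S,\partial_\gamma S)$. Hence it is coercive on $\HH$ under \eqref{orth}.

Choose time-independent functions $\chi_k$ with $\sum_k\chi_k^2=1$, such that $\chi_k=1$ for $|x-\sigma_k(t_1)|\leqslant L/4$ and the derivatives of orders $1$ to $3$ are $\cO(1/L)$. On $[t_1,t_2]$ the centres move by less than $L/8$. So the tails of the waves are $\cO(e^{-3\theta L})$ wherever the $\chi_k$ are not constant. Let $N=\sup_{[t_1,t_2]}\|\eps\|_{\HH}$. Up to errors of size
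\[
C(\Theta/L+\epsilon_0)N^2+C\Theta e^{-3\theta L}\leqslant o(1)N^2+\alpha_1^2,
\]
the following facts hold on $[t_1,t_2]$.
\begin{itemize}
\item The quantities $M(\chi_k\uu)$ and $P(\chi_k\uu)$ are constant, by the local conservation laws. So is $\sum_kE(\chi_k\uu)$, by conservation of $E$.
\item By \eqref{orth}, $M(\chi_k\uu)=M_k+\cO(N^2)$ and $P(\chi_k\uu)=P_k+\cO(N^2)$. So $(\omega_k,c_k)$ varies by $\cO(N^2+\alpha_1^2)$.
\item Let $\mathcal G_k=E+\nu_k(t_1)M-c_k(t_1)P$. It is invariant under the symmetries and has $S_k(t_1)$ as a critical point, so $\mathcal G_k(S_k(t))$ varies quadratically with $(\omega_k,c_k)$. By \eqref{prof} and \eqref{orth},
\[
\mathcal G_k(\chi_k\uu(t))=\mathcal G_k(S_k(t_1))+\mathcal H_k(\chi_k\eps(t)),
\]
where $\mathcal H_k$ is the form $\mathcal H$ at $S_k(t)$.
\end{itemize}
Thus $\sum_k\mathcal H_k(\chi_k\eps)$ is constant up to the same errors. Since $\chi_k\eps$ satisfies \eqref{orth} up to $\cO(e^{-3\theta L})$, coercivity gives $N^2\leqslant C(\|\eps(t_1)\|_{\HH}^2+\alpha_1^2)+o(1)N^2$. \hfill\qedsymbol

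\subsection{Conclusion}

\textit{Proof of Theorem 1.} Let $T<T^*$ and $N=\sup_{[0,T]}\|\eps\|_{\HH}$. Proposition 4 gives $\int_0^TW^2\leqslant C(\alpha_1^2+N^2)$. For each $t\in[\Theta,T]$ there is thus some $t_1\in[t-\Theta,t]$ with $W(t_1)^2\leqslant C(\alpha_1^2+N^2)/\Theta$. Proposition 4 at time $t_1$, followed by Lemma 9, gives
\[
\|\eps(t)\|_{\HH}^2\leqslant C\alpha_1^2+CN^2/\Theta .
\]
For $t\leqslant\Theta$ the same bound follows from Lemma 9 with $t_1=0$. Fix $\Theta\geqslant2C$, and then $\epsilon_0$ small. For $L$ large we obtain
\begin{equation}\label{final}
\sup_{[0,T^*)}\|\eps\|_{\HH}^2+\int_0^{T^*}W^2\leqslant C(\alpha+e^{-\theta L})^2 .
\end{equation}
By Lemma 1, $\int_0^{T^*}(|\dot\omega_k|+|\dot c_k|)\leqslant C\alpha_1^2$. If $\alpha_0$ is small and $L_0$ is large, the left-hand side of \eqref{boot} stays below $C\alpha_1\leqslant\epsilon_0/2$. Hence $T^*=+\infty$. Together with \eqref{mod}, this proves the stability estimate and the convergence of $\omega_k$ and $c_k$.

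Let $q_k=\int\sech(\kappa y/2)|f_k|^2$. It is integrable in time by \eqref{final}. The local mass identity for $\eps_u$ and the transport equations for $r_\pm$, both read from \eqref{eqeps}, give $|\dot q_k|\leqslant C(W^2+\mathsf e)$. Hence $q_k\to0$. Since $\eps_u$ is bounded in $H^1$, its local convergence is uniform. In particular $W_\flat\to0$, and $\dot\sigma_k-c_k\to0$ by \eqref{mod}. \hfill\qedsymbol

\section*{Appendix}

We prove Proposition 2 by counting the zeros of a Fourier transform. Here $\hat w(\xi)=\int e^{-i\xi y}w\,dy$. Let $\mathcal C$ be the convolution with $2^{-1/2}\sech(\pi\xi/2)$, so that $\widehat{Qw}=\mathcal C\hat w$.

Let $U$ be a real distribution that equals a function of polynomial growth outside a compact set. Then $\mathcal CU$ is holomorphic in the strip $\Sigma=\{|\Imm\xi|<1\}$. Let $d(U)$ be the least degree of a real polynomial $p$ such that $p(e^{\pi\xi})U$ is a nonnegative, nonzero function. If $U$ is a nonzero piecewise continuous function, $d(U)$ is at most its number of sign changes. We need the following form of the variation diminishing property.

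\begin{stmt}{Lemma 10}
The function $\mathcal CU$ has at most $d(U)$ zeros in $\Sigma$, counted with multiplicity.
\end{stmt}

\textit{Proof.} We have $\mathcal CU(\xi)=\sqrt2\,e^{\pi\xi/2}\int(e^{\pi\xi}+e^{\pi s})^{-1}e^{\pi s/2}U(s)\,ds$, and $\xi\mapsto e^{\pi\xi}$ maps $\Sigma$ conformally onto $\C\setminus(-\infty,0]$. Suppose that $\xi_1,\dots,\xi_l$ are zeros, repeated according to multiplicity, with $l>d(U)$. We may assume that the list is invariant under conjugation. Partial fractions give
\[
\int\frac{p(e^{\pi s})}{\prod_j(e^{\pi s}+e^{\pi\xi_j})}\,e^{\pi s/2}U(s)\,ds=0
\]
for every $p$ of degree less than $l$. The denominator is positive, so this contradicts the definition of $d(U)$. \hfill\qedsymbol

\textit{Proof of Proposition 2.} We may assume $m=0$ and $\tau=\lambda\omega\geqslant0$, and work with the scaled system \eqref{scaled}. Since $\cA(f)=0$, the functions $r_\pm$ and $z_\pm$ decay exponentially together with their derivatives. The only exception is $\lambda=1$, where $z_-$ may tend to constants at $\pm\infty$.

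If $\lambda=0$, then $r_\pm=-\varrho/|s_\pm|$, so that $L_+a=L_-b=0$. Thus $a\in\C Q'$, $b\in\C Q$ and $f\in\operatorname{span}(Z_\sigma,Z_\gamma)$. We now assume $\lambda>0$ and prove that $f=0$.

\textit{(Reduction.)} Let $\mathcal D=\partial_y+\tanh$. Then $L_-=\mathcal D^*\mathcal D$, $\ \mathcal D\mathcal D^*=1-\partial_y^2$ and $\mathcal D(Q\eta)=Q\eta'$. Set $w=\mathcal D(z_--z_+)/(2\lambda)$. From \eqref{scaled} we get
\[
a=\mathcal D^*w,\qquad \varrho=-\beta(Qw)',\qquad \big((1-\partial_y^2)^2-\lambda^2\big)w=-\beta Q\eta' .
\]
Let $F=\widehat{Qw}$. It is bounded on $\R$ and holomorphic in $\Sigma$. The acoustic equations read
\[
i(\xi+\xi_\pm)\hat r_\pm=-\beta\xi^2F/|s_\pm| .
\]
Since $\hat r_\pm$ is continuous, $F$ \emph{vanishes at the two distinct real points} $-\xi_+$ and $-\xi_-$. Set
\[
\mathsf m(\xi)=\frac{2\xi^4}{(\xi+\xi_+)(\xi+\xi_-)},\qquad \mathsf p(\xi)=(1+\xi^2)^2-\lambda^2 .
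\]
Summing the acoustic equations gives $-\beta\widehat{\eta'}=\mathsf mF$. We arrive at the relations
\begin{equation}\label{loop}
G=\mathsf mF,\qquad H=\mathcal CG,\qquad \mathsf p\,\hat w=H,\qquad F=\mathcal C\hat w ,
\end{equation}
the first two of which define $G$ and $H$. Their coefficients are real. Treating real and imaginary parts separately, we may assume that $F,G,H,\hat w$ are real on $\R$.

Suppose $F\not\equiv0$. Then $H\not\equiv0$, since $\mathcal C$ is injective. Multiplication by $\mathsf m$ removes two zeros and creates no sign change, while $\mathcal C$ cannot restore the lost zeros. Since $F$ could have infinitely many zeros, we run this count on an approximating sequence.

\textit{(Iteration.)} Take $R$ large, beyond $|\xi_\pm|$ and the real zeros of $\mathsf p$, and such that $FH$ does not vanish at $\pm R$. Let $\mathbf 1_R$ be the indicator function of $\{|\xi|>R\}$. Starting from $F_0=0$, define
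\[
G_j=G+\mathbf 1_R\,\mathsf m\,(F_j-F),\qquad H_j=\mathcal CG_j,\qquad U_j=\hat w+\mathbf 1_R\,\frac{H_j-H}{\mathsf p},\qquad F_{j+1}=\mathcal CU_j .
\]
For $|\xi|>R$ we thus have $G_j=\mathsf mF_j$ and $U_j=H_j/\mathsf p$, with $0<\mathsf m\leqslant C\xi^2$ and $\mathsf p\geqslant\xi^4/C$. The operator $\mathcal C$ is bounded on $(1+\xi^2)L^\infty$, so
\[
\|F_{j+1}-F\|_{L^\infty(\R)}\leqslant CR^{-2}\|F_j-F\|_{L^\infty(\R)} .
\]
Hence $F_j\to F$ and $H_j\to H$ locally uniformly in $\Sigma$.

Let $l$ and $l'$ be the numbers of zeros of $F$ and $H$ in $(-R,R)$. For $j\geqslant1$, let $e_j$ and $e_j'$ be the numbers of real zeros of $F_j$ and $H_j$ outside $[-R,R]$. All zeros are counted with multiplicity.

In $(-R,R)$, the function $G$ changes sign at most $l-2$ times. If $\lambda\neq1$, then $\hat w$ is continuous and changes sign there at most $l'$ times. If $\lambda=1$, then $\xi\hat w$ is continuous because $w'$ is integrable. In that case $H=\xi(2+\xi^2)\cdot\xi\hat w$, so $(e^{\pi\xi}-1)\hat w$ is a continuous function with at most $l'-1$ sign changes in $(-R,R)$.

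By induction and Lemma 10, all the numbers $e_j,e_j'$ are therefore finite. For $j$ large, $G_j$ and $U_j$ do not change sign at $\pm R$, so that in all cases
\[
d(G_j)\leqslant l-2+e_j,\qquad d(U_j)\leqslant l'+e_j' .
\]
By Hurwitz's theorem, for $j$ large, $F_{j+1}$ and $H_j$ have respectively at least $l$ and $l'$ zeros in $\Sigma\cap\{|\Ree\xi|<R\}$. Two applications of Lemma 10 give
\[
l+e_{j+1}\leqslant d(U_j)\leqslant l'+e_j'\leqslant d(G_j)\leqslant l-2+e_j .
\]
Thus $e_{j+1}\leqslant e_j-2$ for all large $j$, which is impossible.

Hence $F=0$. It follows that $a=0$ and $r_\pm=0$, and the equation $i\lambda b=-L_-a-\beta Q\eta$ gives $b=0$. \hfill\qedsymbol

\end{document}
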